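\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf{Cov}}
\newcommand{\sV}{\mathsf{Var}}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{{\bullet\bullet}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The energy of $p$-spin glasses at low temperature]{Limit Theorems for the Energy of Ising $p$-Spin Glasses with Broken Replica Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

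\begin{abstract}
We determine the fluctuations of the energy of a Gibbs sample in the strictly stable one-step replica symmetry breaking phase of even Ising $p$-spin glasses at zero field. After averaging over the disorder, the energy satisfies a central limit theorem. For a typical disorder it does not: its law converges to a Poisson--Dirichlet mixture of Gaussians with independent Gaussian centers. Both variances are explicit and positive. Consequently the thermal mean of the energy has non-Gaussian fluctuations of order $\sqrt N$, and the specific heat is not self-averaging. We also prove that temperature chaos sets in exactly at temperature differences of order $N^{-1/2}$, and we compute the crossover function. For every even $p\ge4$ the results hold on an interval of temperatures just below the critical one. They also hold at every fixed $\beta>\sqrt{2\log2}$ when $p$ is large.
\end{abstract}
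\maketitle

\section{Introduction}
The limiting free energy of a mean field spin glass is known at all temperatures \cite{T06}, and there has been much progress on its fluctuations \cite{CDP,AL1,OAI}. The fluctuations of the energy under the Gibbs measure are a finer matter. Their generating function is a ratio of partition functions at temperatures $N^{-1/2}$ apart, so they depend on terms of order one in the logarithm of the partition function. For Ising spins, limit theorems of this kind have been confined to the replica symmetric regime. The purpose of this paper is to prove them in a phase where replica symmetry is broken.

For $\sigma\in\Sigma_N=\{-1,1\}^N$ let
\[
H(\sigma)=\sum_p\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
where $p$ runs over finitely many even integers $p\ge4$ and the couplings are independent standard Gaussians. Thus
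\[
\E H(\sigma^1)H(\sigma^2)=N\xi(R_{12}),\qquad \xi(x)=\sum_p\beta_p^2x^p,\qquad R_{12}=R(\sigma^1,\sigma^2)=\frac1N\sum_i\sigma^1_i\sigma^2_i .
\]
The Gibbs measure gives $\sigma$ the weight $e^{H(\sigma)}/Z$. The temperature is absorbed in $\xi$, so the pure $p$-spin model at inverse temperature $\beta$ has $\xi(x)=\beta^2x^p$.

Our point of departure is the high temperature theory of the Sherrington--Kirkpatrick (SK) model, $p=2$. It is due to Comets and Neveu at zero field and to Chatterjee and Crawford in general.

\begin{proposition}[\cite{CN,CC}]\label{P:CC}
In the SK model at sufficiently high temperature, center the Hamiltonian deterministically and divide it by $\sqrt N$. The following three laws are then asymptotically Gaussian, with deterministic variances:
\begin{enumerate}
\item its law under the disorder average of the Gibbs measure;
\item its law under the Gibbs measure, after its thermal mean is subtracted;
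\item the law of its thermal mean.
\end{enumerate}
At zero field the third variance vanishes.
\end{proposition}

We show that with one step of replica symmetry breaking (1RSB) the first statement survives and the other two fail. The Gibbs measure is then carried by pure states whose free energies differ by $O(1)$. We prove that their energies nevertheless differ by independent Gaussian amounts of order $\sqrt N$, the difference being compensated by entropy. This is the mechanism postulated in the random energy, random entropy model of Krzakala and Martin \cite{KM}, and derived heuristically from the TAP free energy by Rizzo and Yoshino \cite{RY}.

Let us mention the closest rigorous work. The high temperature analysis of the SK overlap now covers the de Almeida--Thouless region \cite{L,KN}. The 1RSB phase of the Ising $p$-spin model was predicted by Gardner \cite{G}. Talagrand \cite{T00} constructed its pure states for large $p$, and Zhou \cite{Z} studied its Parisi measure. For spherical spins at very low temperature, the states can be analyzed through critical points of the Hamiltonian. In this way Subag \cite{S} showed that pure models have no temperature chaos, and Ben Arous, Subag and Zeitouni \cite{BSZ} found mixtures that do. For Ising spins, chaos between two fixed temperatures is known for generic even mixtures \cite{P16} and for the SK model \cite{AL2}. To our knowledge, neither the limit law of the energy nor the scale at which chaos begins has been determined before for an Ising $p$-spin model at low temperature.

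The rest of this section introduces notation and states the results. Section 2 constructs an auxiliary measure under which one pure state behaves like a high temperature system. Section 3 proves a central limit theorem for that state. Section 4 transfers it to the original measure, and Section 5 deduces the theorems. The longer calculations are collected in Section 6.

\subsection{Notations}
We write $\langle\cdot\rangle$ for the Gibbs average over independent replicas $\sigma^1,\sigma^2,\dots$, and $\nu=\E\langle\cdot\rangle$ for the quenched average. The variable of interest is
\[
\HH(\sigma)=N^{-1/2}\bigl(H(\sigma)-\nu(H)\bigr),\qquad \HH^a=\HH(\sigma^a).
\]
The letters $z,z_\alpha,z'_a$ denote independent standard Gaussians. Positive constants $c,C$ do not depend on $N$.

Given $m,q\in(0,1]$, put $\xi_1=\xi'(q)$ and $\xi_2=\xi''(q)$. The single site model consists of a variable $Y$ with law
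\[
\sE f(Y)=\frac{\E f(\sqrt{\xi_1}z)\cosh^m(\sqrt{\xi_1}z)}{\E\cosh^m(\sqrt{\xi_1}z)},
\]
and of signs $\ep^1,\ep^2,\dots$ which, given $Y$, are independent with mean $T=\tanh Y$. Let
\begin{gather*}
\mathsf a=\sE T^2(1-T^2),\qquad \mathsf b=\sV(T^2),\qquad \gamma=\sC(T^2,\log\cosh Y),\\
\kappa_0=\sE(1-T^2)^2,\qquad \kappa_1=\kappa_0-(2-m)\mathsf a,\qquad \kappa_2=\kappa_0-2(1-m)\mathsf a-\tfrac12m(1-m)\mathsf b,
\end{gather*}
and $\lambda_j=1-\xi_2\kappa_j$. Note that $\lambda_1,\lambda_2\ge\lambda_0$.

Next let $Y_u=B_{\xi'(u)}$ for a standard Brownian motion $B$. Let $\tilde P$ be the measure with density proportional to $\cosh^{m-1}(Y_q)\cosh(Y_1)$, and set
\[
\Gamma(u)=\tilde E\Bigl[\tilde E\bigl(\tanh Y_1\mid Y_v,\,v\le u\bigr)^2\Bigr],\qquad G(u)=\int_0^u\xi''(v)\bigl(v-\Gamma(v)\bigr)\,dv .
\]
We call $\xi$ \emph{strictly 1RSB} if there are $m,q\in(0,1)$ such that
\begin{equation}\label{E:cond}
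G(q)=0,\qquad G(u)>0\ \text{ for }u\in(0,1]\setminus\{q\},\qquad\lambda_0>0 .
\end{equation}
With weak inequalities, this is the usual criterion for the Parisi measure to be $m\delta_0+(1-m)\delta_q$. The last inequality is Gardner's stability condition. Since $G'(q)=0$, we have $q=\Gamma(q)=\sE T^2$.

The limiting variances are
\begin{equation}\label{E:var}
\sigma_Q^2=\xi(1)-\xi(q)-(2-m)\xi_1^2\frac{\kappa_1}{\lambda_1},\qquad \sigma_S^2=v_{XX}-\frac{v_{XL}^2}{v_{LL}},
\end{equation}
where
\begin{align*}
v_{XX}&=\xi(q)+\frac{\xi_1^2}m\Bigl((2-m)\frac{\kappa_1}{\lambda_1}-2(1-m)\frac{\kappa_2}{\lambda_2}\Bigr),\qquad
v_{XL}=\xi(q)-\frac{(1-m)\xi_1\gamma}{\lambda_2},\\
v_{LL}&=\xi(q)-q\xi_1+\sV(\log\cosh Y)-\frac{m(1-m)\xi_2\gamma^2}{2\lambda_2}.
\end{align*}
Finally, $(w_\alpha)_{\alpha\ge1}$ has the Poisson--Dirichlet law $\mathrm{PD}(m,0)$ and is independent of the Gaussians.

\subsection{Results}
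In the three theorems below, $\xi$ is strictly 1RSB. The first describes any number of replicas jointly.

\begin{theorem}\label{T:Main}
We have $\sigma_Q^2>0$ and $\sigma_S^2>0$. Let $\alpha_1,\alpha_2,\dots$ be independent samples from $(w_\alpha)$. For every $n$, under $\nu$,
\[
\Bigl((\HH^a)_{a\le n},\ (|R_{ab}|)_{a<b\le n}\Bigr)\ \Longrightarrow\ \Bigl((\sigma_Sz_{\alpha_a}+\sigma_Qz'_a)_{a\le n},\ (q\,1_{\{\alpha_a=\alpha_b\}})_{a<b\le n}\Bigr).
\]
\end{theorem}

The second is the low temperature counterpart of Proposition \ref{P:CC}.

\begin{theorem}\label{T:Sum}
As $N\to\infty$, the following hold.
\begin{enumerate}
\item Under $\nu$, $\HH$ converges in law to $\mathcal N(0,\sigma_Q^2+\sigma_S^2)$.
\item The law of $\HH$ under the Gibbs measure converges in distribution, as a random probability measure, to
\[
\sum_\alpha w_\alpha\,\mathcal N(\sigma_Sz_\alpha,\sigma_Q^2).
\]
Almost surely this measure is not Gaussian.
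\item The thermal mean $\langle\HH\rangle$ converges in law to the non-Gaussian variable $\sigma_S\sum_\alpha w_\alpha z_\alpha$, and $N^{-1}\Var\langle H\rangle\to(1-m)\sigma_S^2>0$.
\item The specific heat $\langle\HH^2\rangle-\langle\HH\rangle^2$ converges in law to the nonconstant variable
\[
\sigma_Q^2+\sigma_S^2\Bigl(\sum_\alpha w_\alpha z_\alpha^2-\Bigl(\sum_\alpha w_\alpha z_\alpha\Bigr)^2\Bigr),
\]
and its mean converges to $\sigma_Q^2+m\sigma_S^2$.
\end{enumerate}
\end{theorem}

The third locates the onset of temperature chaos.

\begin{theorem}\label{T:Chaos}
Let $t_N=o(\sqrt N)$ and $t_N\to t\in[-\infty,\infty]$. Sample $\sigma$ and $\sigma'$ independently from the Gibbs measures of $H$ and $(1+t_N/\sqrt N)H$, with the same disorder. Then $|R(\sigma,\sigma')|$ converges in law to $(1-\chi(t))\delta_0+\chi(t)\delta_q$, where $\chi(\pm\infty)=0$ and
\[
\chi(t)=\E\,\frac{\sum_\alpha w_\alpha^2e^{t\sigma_Sz_\alpha}}{\sum_\alpha w_\alpha e^{t\sigma_Sz_\alpha}}>0\qquad(t\in\mathbb R).
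\]
In particular, the overlap tends to zero in probability if and only if $|t_N|\to\infty$.
\end{theorem}

Condition \eqref{E:cond} involves only low dimensional Gaussian integrals. We verify it in two regimes.

\begin{proposition}\label{P:examples}
Let $\xi(x)=\beta^2x^p$ with $p\ge4$ even, and let $\beta_c(p)$ be the critical inverse temperature. Then $\xi$ is strictly 1RSB
\begin{enumerate}
\item for every such $p$ and all $\beta$ in a nonempty interval $(\beta_c(p),\beta_c(p)+\epsilon_p)$;
\item for every $\beta>\sqrt{2\log2}$ and all $p\ge p_0(\beta)$.
\end{enumerate}
\end{proposition}

\begin{remark}
For the pure model one expects \eqref{E:cond} to hold at all temperatures between the critical temperature and the Gardner temperature. We do not prove this. Our argument needs $\lambda_0>0$ and a gap in the support of the overlap. It therefore does not reach phases with full replica symmetry breaking, and the low temperature SK model remains open. The absence of an external field is also used.
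\end{remark}

\textit{Sketch of the proof.}
Fix a Gibbs sample and split $Z$ into the contribution $Z_I$ of its own state and the contribution $Z_O$ of the other states. Under $\nu$ these two terms are comparable. We release this constraint by replacing the factor $1/Z$ in the Gibbs weight with $Z_I^{m-1}Z_O^{-m}$. The resulting measure $\mu$ is a version of Monasson's system of $m$ coupled copies \cite{M}. Under $\mu$ the cavity method gives a finite linear system, as in \cite{CC} and \cite[Chapter 1]{T11}. Solving it shows that the energies and multi-overlaps within the state are jointly Gaussian.

The cavity method gives no equation for $\log Z_I$ itself. We show that $\log Z_I$ is nearly a function of the Gaussian variables, while the remainder of its linear regression is independent of them. The remainder must then vanish, and we obtain a linearized TAP formula. A local limit theorem finally identifies $\nu$ with $\mu$ conditioned on the value of $\log Z_I$. This conditioning produces the second formula in \eqref{E:var}.

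We repeatedly use the fact that the disorder is log-concave once the replicas are fixed. This observation, and its combination with gauge symmetry, come from \cite{AL1,MMP,ALMP}.

\section{Preliminaries}
Write $H(\sigma)=g\cdot v(\sigma)$, where $g$ is a standard Gaussian vector and $v(\sigma)\cdot v(\tau)=N\xi(R(\sigma,\tau))$. Call a law \emph{strongly log-concave} if its density is $e^{-|g|^2/2}$ times a log-concave function. Such a law satisfies \cite{BL,BGL}
\begin{equation}\label{E:BL}
\Var f\le\E|\nabla f|^2,\qquad \log\E e^{f-\E f}\le\tfrac12\mathrm{Lip}(f)^2 .
\end{equation}

The gauge transformation $g_{i_1\dots i_p}\mapsto g_{i_1\dots i_p}\sigma^1_{i_1}\cdots\sigma^1_{i_p}$, $\sigma^a_i\mapsto\sigma^a_i\sigma^1_i$ preserves energies and overlaps. We therefore take $\sigma^1=\one=(1,\dots,1)$ from now on. Under $\nu$, the vector $g$ then has density proportional to $e^{-|g|^2/2+H(\one)}/Z$. This density is strongly log-concave, so at every temperature
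\begin{equation}\label{E:subg}
\nu(e^{t\HH})\le e^{t^2\xi(1)/2}.
\end{equation}

Fix the threshold $r=q/2$. In proving Theorems \ref{T:Main} and \ref{T:Sum} we allow $H$ to be multiplied by a deterministic factor tending to $1$, with $\xi$ changed accordingly. This freedom is needed for Theorem \ref{T:Chaos}. The a priori information on overlaps is contained in the following lemma, proved in Section 6.

\begin{lemma}\label{L:apriori}
For every $\eta>0$,
\[
\nu\bigl(\mathrm{dist}(|R_{12}|,\{0,q\})\ge\eta\bigr)+\nu\bigl(R_{12}\ge r,\ |R_{13}-R_{23}|\ge\eta\bigr)\le Ce^{-cN}.
\]
Moreover $m_N:=\nu(|R_{12}|<r)\to m$, and $\Var(\log Z)=o(N)$.
\end{lemma}

Gaussian integration by parts gives $\partial_q\sE T^2=\xi_2\kappa_2\ne1$. Hence there is $q_N\to q$ solving $\sE T^2=q_N$ at the parameters $(m_N,q_N)$. \emph{In all formulas at finite $N$ that involve the measure $\mu$ defined below, $(m,q)$ stands for $(m_N,q_N)$.}

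Let
\[
I=\{\tau:R(\one,\tau)\ge r\},\qquad O=\{\rho:|R(\one,\rho)|<r\}.
\]
Denote the corresponding partition functions by $Z_I,Z_O$ and the Gibbs averages by $\langle\cdot\rangle_I,\langle\cdot\rangle_O$. Since $H$ is even, $Z=2Z_I+Z_O$. Put
\[
W=\frac{2Z_I}Z,\qquad D=\log\frac{2Z_I}{Z_O},\qquad \omega_0(D)=W^{1-m}(1-W)^m=\frac1{e^{-(1-m)D}+e^{mD}} .
\]
Let $\mu$ be the strongly log-concave law with density proportional to
\begin{equation}\label{E:mu}
e^{-|g|^2/2+H(\one)}\,Z_I^{m-1}Z_O^{-m}.
\end{equation}
As laws of $g$, we have $d\nu/d\mu=\omega_0(D)/\mu(\omega_0(D))$. Under $\mu$, the replicas $\sigma^2,\sigma^3,\dots$ are sampled from $\langle\cdot\rangle_I$ and the replicas $\rho,\rho',\dots$ from $\langle\cdot\rangle_O$, independently given $g$. We write $\delta_{ab}=R_{ab}-q$ and $R_{a\rho}=R(\sigma^a,\rho)$.

\begin{lemma}\label{L:mu}
The variable $D$ is tight under $\nu$, and $\mu(\omega_0(D))\ge cN^{-1/2}$. For every $\eta>0$ and $a\ne b$,
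\begin{equation}\label{E:loc}
\mu(|\delta_{ab}|\ge\eta)+\mu(|R_{a\rho}|\ge\eta)\le Ce^{-cN}.
\end{equation}
\end{lemma}

\begin{proof}
The function $(g,x)\mapsto\log(2e^xZ_I+Z_O)$ is convex. By Pr\'ekopa's theorem on marginals \cite{Pr}, $x\mapsto\nu((We^x+1-W)^{-1})$ is log-concave. At $x=0$ it equals $1$ and has derivative $-\nu(W)=-(1-m)$. It is therefore bounded by $e^{-(1-m)x}$, which gives
\[
\nu(D\le-x)\le2e^{-(1-m)x},\qquad\nu(D\ge x)\le2e^{-mx}\qquad(x\ge0).
\]
This proves tightness. It also shows that $\mu(D\in J)\le C\mu(\omega_0(D))$ for every interval $J$ of length one. By \eqref{E:BL}, some interval of length $C\sqrt N$ carries half of the $\mu$-law of $D$. Hence $\mu(\omega_0(D))\ge cN^{-1/2}$.

Together with \eqref{E:BL}, this bound forces $\mu(D)=o(N)$, so $\mu(|D|>\eta'N)$ is exponentially small for every $\eta'>0$. On $\{|D|\le\eta'N\}$, the law under $\mu$ of $g$ and two further replicas has density at most $Ce^{3\eta'N}$ with respect to $\nu$. Taking $\eta'$ small, \eqref{E:loc} follows from Lemma \ref{L:apriori}.
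\end{proof}

\section{The CLT for a Single State}
We consider the variables
\begin{gather*}
\EE^a=\frac{H(\sigma^a)-N[\xi(1)-(1-m)\xi(q)]}{\sqrt N},\qquad L=\frac{\log Z_I-\mu(\log Z_I)}{\sqrt N},\\
\cS_A=\frac1{\sqrt N}\sum_{i=1}^N\Bigl(\prod_{a\in A}\sigma_i^a-\sE T^{|A|}\Bigr),
\end{gather*}
where $A$ is a nonempty set of replica labels of even size.

To keep track of the other states we use the following class. A sequence $\Theta$ of $C^1$ functions of $(H(\rho))_{\rho\in O}$ is \emph{admissible} if it is invariant under permutations of the sites and
\[
|\Theta|\le C,\qquad |\partial\Theta/\partial H(\rho)|\le Ce^{H(\rho)}/Z_O .
\]
Admissible sequences form an algebra containing the constants.

Next we set up sums over ``$m$ replicas''. Let $x=(x_{ab})_{a\ne b}$ be a symmetric array that is invariant under permutations of the labels larger than $k$. For $a\le k$ put
\begin{align*}
x_{a\bullet}&=\sum_{b\le k,\,b\ne a}x_{ab}+(m-k)x_{a,k+1},\\
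x_\bb=\sum\nolimits^*_{a<b}x_{ab}&=\sum_{a<b\le k}x_{ab}+(m-k)\sum_{a\le k}x_{a,k+1}+\binom{m-k}2x_{k+1,k+2}.
\end{align*}
These expressions are polynomials in $m$, and for large integers $m$ they are ordinary sums. So they do not change when $k$ is increased, and they obey the usual rules of summation. Define
\begin{equation}\label{E:M}
(Mx)_{ab}:=\sum\nolimits^*_{c<d}\sC(\ep^a\ep^b,\ep^c\ep^d)\,x_{cd}=\kappa_0x_{ab}+\mathsf a\,(x_{a\bullet}+x_{b\bullet})+\mathsf b\,x_\bb .
\end{equation}
Summing over $b$ and then over $a$ gives
\[
(Mx)_{a\bullet}=\kappa_1x_{a\bullet}+(2\mathsf a-(1-m)\mathsf b)x_\bb,\qquad (Mx)_\bb=\kappa_2x_\bb .
\]
An equation $(\mathrm{Id}-\xi_2M)x=y$ can thus be solved successively for $x_\bb$, $x_{a\bullet}$ and $x_{ab}$, dividing by $\lambda_2$, $\lambda_1$ and $\lambda_0$. In particular, for each $k$ the inverse of $\mathrm{Id}-\xi_2M$ is bounded uniformly in large $N$.

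Fix $n$ and an admissible $\Theta\ge1$. Let $\theta=(\theta_0,\dots,\theta_n,\phi)$ consist of real numbers and an even function $\phi$ on $\{-1,1\}^n$, and suppose that $\theta\to0$ as $N\to\infty$. Let $\mu_\theta$ have density, with respect to $\mu$, proportional to
\[
\Theta\,\exp\Bigl(\theta_0\log Z_I+\sum_{a\le n}\theta_aH(\sigma^a)+\sum_i\phi(\sigma_i^1,\dots,\sigma_i^n)\Bigr).
\]
The corresponding single site perturbation is
\[
U=\theta_0\log\cosh Y+\sum_{a\le n}\theta_a\ep^aY+\phi(\ep^1,\dots,\ep^n).
\]

\begin{lemma}\label{L:cavity}
Let $\varrho=N^{-1/2}+|\theta|$. Then
\begin{equation}\label{E:second}
\mu_\theta(\delta_{ab}^2)+\mu_\theta(R_{a\rho}^2)\le C\varrho^2 .
\end{equation}
Let $y_{ab}=\sC(\ep^a\ep^b,U)$, $x=(\mathrm{Id}-\xi_2M)^{-1}y$ and $\ep^A=\prod_{a\in A}\ep^a$. Then, for $a\le n$,
\begin{align}
N^{-1/2}\mu_\theta(\cS_A)&=\sC(\ep^A,U)+\xi_2\sum\nolimits^*_{c<d}\sC(\ep^A,\ep^c\ep^d)x_{cd}+O(\varrho^2),\label{E:respS}\\
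N^{-1/2}\mu_\theta(\EE^a)&=\xi(1)\theta_a+\xi(q)\Bigl(\theta_0+\sum_{1\le b\le n,\,b\ne a}\theta_b\Bigr)+\xi_1x_{a\bullet}+O(\varrho^2).\label{E:respE}
\end{align}
\end{lemma}

The lemma says nothing about $\mu_\theta(L)$. The next one makes up for this. For a pattern $\eta\in\{-1,1\}^{n-1}$, its \emph{count} is the number of sites $i$ with $(\sigma_i^2,\dots,\sigma_i^n)=\eta$.

\begin{lemma}\label{L:lip}
Let $V=\log Z_I-\frac1{n-1}\sum_{a=2}^nH(\sigma^a)$. There is a function $\Psi$ of the counts such that
\[
\mu\bigl((V-\Psi)^2\bigr)\le\frac{N\xi(1)}{n-1}.
\]
If all counts are at least $cN$, then changing the pattern at one site changes $\Psi$ by at most $C(c,n)$.
\end{lemma}

Both lemmas are proved in Section 6.

\begin{proposition}\label{P:state}
Under $\mu$, the family $(L,(\EE^a)_a,(\cS_A)_A)$ converges in finite dimensional distributions to a centered Gaussian family. It is asymptotically independent of every admissible $\Theta$. In the limit, for $a\ne b$,
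\[
\Var\EE^a=v_{XX}+\sigma_Q^2,\quad\Cov(\EE^a,\EE^b)=v_{XX},\quad\Cov(\EE^a,L)=v_{XL},\quad\Var L=v_{LL}.
\]
The numbers $v_{LL}$, $\sigma_S^2$ and $\sigma_Q^2$ are positive.
\end{proposition}

\begin{proof}
\textit{Step 1: the limit is Gaussian.}
Let $\mathbf S$ be the vector of those $\EE^a$ and $\cS_A$ whose labels are at most $n$. Weighting $\mu$ by $\Theta e^{t\cdot\mathbf S+\ell L}$ produces a measure $\mu_\theta$ with $\theta=O(N^{-1/2})$. By Lemma \ref{L:cavity}, the gradient in $t$ of $\log\mu(\Theta e^{t\cdot\mathbf S+\ell L})$ converges, locally uniformly, to a linear function $\mathfrak Ct+\ell\mathfrak b$ that does not depend on $\Theta$. Therefore
\begin{equation}\label{E:mgf}
\frac{\mu(\Theta e^{t\cdot\mathbf S+\ell L})}{\mu(\Theta e^{\ell L})}\longrightarrow\exp\bigl(\tfrac12t\cdot\mathfrak Ct+\ell\,t\cdot\mathfrak b\bigr).
\end{equation}
By \eqref{E:BL}, $\mu(e^{\ell L})\le e^{C\ell^2}$. Pass to a subsequence along which all finite dimensional distributions under $\mu$ converge. The exponential moments then converge too. We use the same letters for the limiting variables.

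By \eqref{E:mgf}, $\mathbf S$ is a centered Gaussian vector with covariance $\mathfrak C$, and $\Cov(\mathbf S,L)=\mathfrak b$. Choose $\mathfrak c$ with $\mathfrak C\mathfrak c=\mathfrak b$. Substituting $t-\ell\mathfrak c$ for $t$ in \eqref{E:mgf} shows that $L-\mathfrak c\cdot\mathbf S$ is independent of $\mathbf S$.

The centered counts, divided by $\sqrt N$, are linear functions of the $\cS_A$, and every pattern has positive limiting frequency. So the function $N^{-1/2}(\Psi-\mu(V))$ of Lemma \ref{L:lip} is uniformly Lipschitz in $(\cS_A)$ on bounded sets. It is also bounded in $L^2(\mu)$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, the limit $L$ lies within squared $L^2$ distance $\xi(1)/(n-1)$ of a function of $\mathbf S$. By independence,
\begin{equation}\label{E:span}
\Var(L-\mathfrak c\cdot\mathbf S)\le\frac{\xi(1)}{n-1}.
\end{equation}
Since $n$ is arbitrary, $L$ belongs to the closed linear span of the $\EE^a$ and $\cS_A$. The whole family is thus Gaussian.

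With $\ell=0$, \eqref{E:mgf} shows that $\mathbf S$ is asymptotically independent of $\Theta$. The restriction $\Theta\ge1$ is removed by adding a constant, and \eqref{E:span} extends the independence to $L$. It remains to compute the covariances, which will also show that the subsequence is irrelevant.

\textit{Step 2: the linear system.}
The covariances with a given variable are obtained from \eqref{E:respS} and \eqref{E:respE} by taking for $\theta$ the tilt by that variable. They are invariant under all permutations of the labels. Hence the $L^2$ limits
\[
X=\lim_{K\to\infty}\frac1K\sum_{a\le K}\EE^a,\qquad S_k=\lim_{K\to\infty}\frac1K\sum_{j\le K}\cS_{A_j}
\]
exist, where the $A_j$ are disjoint sets of size $k$. Any covariance involving $X$ or $S_k$ can be computed with $\EE^a$ or $\cS_A$ in its place, using labels that occur nowhere else. For an even polynomial $\psi(x)=\sum c_kx^k$, let $S_\psi=\sum_{k\ge2}c_kS_k$.

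For a tilt by a variable with label set $A$ of size $k$, the arrays $x$ and $y$ have the form
\[
x_{ab}=x_0+\frac{x_1}k\bigl(1_A(a)+1_A(b)\bigr)+\frac{x_2}{k(k-1)}1_A(a)1_A(b).
\]
The term with $x_j$ is absent if $k<j$. We identify such an array with $(x_0,x_1,x_2)\in\mathbb R^3$, and write $e_0,e_1,e_2$ for the standard basis. For $a\notin A$,
\[
x_{a\bullet}=x_\circ:=x_1-(1-m)x_0,\qquad x_\bb=\tbinom m2x_0-(1-m)x_1+\tfrac12x_2 .
\]
By \eqref{E:M}, whatever the value of $k$,
\[
M=\begin{pmatrix}\kappa_2&2\mathsf a-(1-m)\mathsf b&\mathsf b/2\\0&\kappa_1&\mathsf a\\0&0&\kappa_0\end{pmatrix}.
\]
The arrays $y$ belonging to $L$, $X$ and $S_\psi$ are
\begin{gather*}
y^L=\gamma e_0,\qquad y^X=\bigl(\sC(YT,T^2),\ \sE YT(1-T^2),\ 0\bigr)=\xi_1Me_1,\\
y^\psi=\bigl(\sC(\psi(T),T^2),\ \sE\psi'(T)T(1-T^2),\ \sE\psi''(T)(1-T^2)^2\bigr).
\end{gather*}
The second expression for $y^X$ follows from the integration by parts formula
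\begin{equation}\label{E:ibp}
\sE\,\partial_Yf=\sE\bigl[f\,(Y/\xi_1-mT)\bigr].
\end{equation}

Now let $V=\ell L+jX+S_\varphi$, with $\ell,j\in\mathbb R$ and $\varphi$ an even polynomial. Put
\[
U_V=\ell\log\cosh Y+jYT+\varphi(T),\qquad x=(\mathrm{Id}-\xi_2M)^{-1}(\ell y^L+jy^X+y^\varphi).
\]
Then \eqref{E:respS} and \eqref{E:respE} become
\begin{align}
\Cov(S_\psi,V)&=\sC(\psi(T),U_V)+\xi_2\bigl(y_0^\psi x_\bb+y_1^\psi x_\circ+\tfrac12y_2^\psi x_0\bigr),\label{E:cS}\\
\Cov(X,V)&=(\ell+j)\xi(q)+\xi_1x_\circ.\label{E:cX}
\end{align}
For $V=L$ we have $x=(\gamma/\lambda_2)e_0$, so $\Cov(X,L)=v_{XL}$. For $V=X$ we have
\[
x_2=0,\qquad x_1=\xi_1\kappa_1/\lambda_1,\qquad x_\bb=-(1-m)\xi_1\kappa_2/\lambda_2,
\]
so $\Var X=v_{XX}$. Comparing \eqref{E:respE} for $a=1$ and $a=2$ under the tilt by $\EE^1$ gives
\[
\Var\EE^1-\Cov(\EE^1,\EE^2)=\xi(1)-\xi(q)-(2-m)\xi_1x_1=\sigma_Q^2 .
\]
Moreover $\Cov(\cS_{\{1,3\}},\EE^1-\EE^2)=x_1=\sE YT(1-T^2)/\lambda_1>0$. Hence $\sigma_Q^2>0$.

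\textit{Step 3: the variance of $L$.}
Define $\varphi$ on $(-1,1)$ by
\[
\varphi(T)=\log\cosh Y-YT+\tfrac12(1-q)\xi_2T^2 .
\]
This is the variable part of the TAP entropy, with the Onsager term linearized at $q$. The Taylor polynomials of $\varphi$ converge to it uniformly. The corresponding vectors $y$ converge to $y^\varphi$ by monotone convergence. So $S_\varphi$ is defined as an $L^2$ limit, and \eqref{E:cS} and \eqref{E:cX} extend to it.

The first two derivatives of $\log\cosh Y-YT$ in $T$ are $-Y$ and $-1/(1-T^2)$. Also $y^\psi=2Me_2$ for $\psi(T)=T^2$. Consequently
\begin{equation}\label{E:null}
y^L-y^X-y^\varphi=(1-q)(\mathrm{Id}-\xi_2M)e_2 .
\end{equation}
For $V=L-X-S_\varphi$ we thus have $x=(1-q)e_2$ and $U_V=-\frac12(1-q)\xi_2T^2$. The right sides of \eqref{E:cS} and \eqref{E:cX} vanish. So $V$ is orthogonal to every $\EE^a$ and every $\cS_A$, and Step 1 gives
\[
L=X+S_\varphi .
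\]
Taking the covariance with $L$,
\[
\Var L=v_{XL}+\sC(\varphi(T),\log\cosh Y)+\xi_2\gamma\,y^\varphi_\bb/\lambda_2 .
\]
By \eqref{E:null} and \eqref{E:ibp},
\[
y^\varphi_\bb=\tbinom m2\gamma+(1-m)\xi_1\kappa_2-\tfrac12(1-q)\lambda_2,\qquad\sC(YT,\log\cosh Y)=\xi_1\bigl(q-(1-m)\gamma\bigr).
\]
Substituting these and using $\xi_2\kappa_2=1-\lambda_2$, we find $\Var L=v_{LL}$.

\textit{Step 4: nondegeneracy.}
To prove $v_{LL}>0$ and $\sigma_S^2>0$, we show that $L$ and $X$ are linearly independent. Suppose that $V=\ell L+jX=0$. By \eqref{E:ibp}, each coordinate of $y^\psi$ has the form $\sE[\psi(T)f_i(Y)]$, with
\[
f_0\in\mathrm{span}\{1,T^2\},\qquad f_1\in YT/\xi_1+\mathrm{span}\{1,T^2\},\qquad f_2\in Y^2/\xi_1^2+\mathrm{span}\{1,T^2,YT\}.
\]
Since \eqref{E:cS} vanishes for all even polynomials $\psi$, the even function
\[
U_V+\xi_2\bigl(x_\bb f_0+x_\circ f_1+\tfrac12x_0f_2\bigr)
\]
is constant. The functions $1,T^2,YT,Y^2,\log\cosh Y$ are linearly independent, as their singularities at $Y=i\pi/2$ show. The coefficients of $\log\cosh Y$ and $Y^2$ give $\ell=0$ and $x_0=0$. The coefficient of $YT$ is then $j+\xi_2x_1/\xi_1=j/\lambda_1$, so $j=0$.
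\end{proof}

\section{Returning to the Quenched Average Measure}
Under $\mu$ the variable $D$ fluctuates on the scale $\sqrt N$, while $d\nu/d\mu$ confines it to a window of order one. We therefore need a local limit theorem. It comes from differentiating in a direction of the disorder that moves $D$ at an almost constant speed.

\begin{lemma}\label{L:ibp}
Let $\mu_\theta$ be as in Lemma \ref{L:cavity}, without the factor $\Theta$. Let $F=f(\EE^1,\dots,\EE^n)\Theta$, where $\Theta$ is admissible and $f$ is bounded with bounded continuous derivatives. If $\Omega:\mathbb R\to\mathbb R$ is bounded with a bounded continuous derivative, then
\[
\sqrt N\,\bigl|\mu_\theta(\Omega'(D)F)\bigr|\le C\sqrt N\varrho\ \mu_\theta\bigl(\Omega(D)^2+\Omega'(D)^2\bigr)^{1/2},
\]
where $C$ does not depend on $\Omega$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative in $g$ along $v(\one)/\sqrt N$, so that $\partial H(\sigma)=\sqrt N\xi(R(\one,\sigma))$. By \eqref{E:second}, both $\partial F$ and $\partial D-\sqrt N\xi(q)$ have norm at most $C\sqrt N\varrho$ in $L^2(\mu_\theta)$.

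Write the density of $g$ given $\sigma^2,\dots,\sigma^n$ as $e^{-\mathcal V}$. Integration by parts and \eqref{E:second} give
\[
\mu_\theta((\partial\mathcal V)^2)=\mu_\theta(\partial^2\mathcal V)\le\xi(1)+CN\mu_\theta(\delta_{1,n+1}^2+R_{1\rho}^2)\le CN\varrho^2 .
\]
Now apply the Cauchy--Schwarz inequality in the identity
\[
\mu_\theta\bigl(\Omega'(D)F\,\partial D\bigr)=\mu_\theta\bigl(\Omega(D)(F\,\partial\mathcal V-\partial F)\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:transfer}
Let $f$ and $\Theta$ be as in Lemma \ref{L:ibp}, and let $i,j\ge0$ be integers. With $\mathrm B$ the Beta function,
\begin{multline*}
\nu\bigl(W^i(1-W)^j\langle f(\HH^1,\dots,\HH^n)\rangle_I\,\Theta\bigr)\\
=\frac{\mathrm B(1-m+i,m+j)}{\mathrm B(1-m,m)}\ \E f\bigl((\sigma_Sz+\sigma_Qz'_a)_{a\le n}\bigr)\,\mu(\Theta)+o(1).
\end{multline*}
\end{proposition}

\begin{proof}
Let $\omega(D)=\omega_0(D)W^i(1-W)^j$. This function and its derivative decay exponentially, uniformly in $N$, and its integral is $J=\mathrm B(1-m+i,m+j)$. Let $k_\eta$ be a smooth probability density supported in $[-\eta,\eta]$. Apply Lemma \ref{L:ibp} with $\theta=0$ and
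\[
\Omega(x)=\int_{-\infty}^x\omega-J\int_{-\infty}^{x/\sqrt N}k_\eta .
\]
Both $\Omega$ and $\Omega'$ are bounded, and they are $o(1)$ uniformly on $|x|>\eta\sqrt N$. Write $D/\sqrt N=L-L'$, where
\[
L'=N^{-1/2}\bigl(\log(Z_O/2)-\mu(\log Z_I)\bigr).
\]
We obtain
\begin{equation}\label{E:llt}
\bigl|\sqrt N\mu(\omega(D)F)-J\mu(k_\eta(L-L')F)\bigr|\le C\mu(|L-L'|\le\eta)^{1/2}+o(1).
\end{equation}

By \eqref{E:BL}, $L$ and $L'-\mu(L')$ are tight. If $\mu(L')$ were unbounded, then \eqref{E:llt} with $F=1$ would contradict $\mu(\omega_0(D))\ge cN^{-1/2}$. So along a subsequence $(L',\Theta)$ converges in law under $\mu$. Smooth compactly supported functions of $L'$ are admissible. By Proposition \ref{P:state}, the limit of $(L',\Theta)$ is therefore independent of that of $(L,(\EE^a))$.

Let $\pi$ be the density of $\mathcal N(0,v_{LL})$, and let $\bar f(x)$ be the conditional mean of $f(\EE^1,\dots,\EE^n)$ given $L=x$ in the Gaussian limit. Letting $N\to\infty$ and then $\eta\to0$ in \eqref{E:llt},
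\begin{equation}\label{E:lim}
\sqrt N\mu(\omega(D)F)\longrightarrow J\,\E\bigl[\Theta\,\pi(L')\bar f(L')\bigr].
\end{equation}

Take $f=1$, $\omega=\omega_0$, and for $\Theta$ a function of $L'$. This shows that the limit law of $L'$ under $\nu$ is its limit law under $\mu$, weighted by the positive function $\pi$. Under $\nu$, however,
\[
\log Z_O=\log Z+\log(1-W)=\E\log Z+o(\sqrt N)
\]
in probability, by Lemmas \ref{L:apriori} and \ref{L:mu}. So both limit laws are the same point mass, say at $x_*$.

Dividing \eqref{E:lim} by its special case $\omega=\omega_0$, $F=1$ now gives the asserted formula, with $\EE^a$ in place of $\HH^a$ and $\bar f(x_*)$ in place of the Gaussian expectation. Given $L=x_*$, the $\EE^a$ are Gaussian with a common mean, variance $\sigma_S^2+\sigma_Q^2$ and covariance $\sigma_S^2$. The difference $\EE^a-\HH^a$ is deterministic. By \eqref{E:subg}, $\HH^1$ is centered and uniformly integrable under $\nu$, so this difference converges to the common mean. The resulting formula does not depend on the subsequence.
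\end{proof}

\section{Proofs of Theorems \ref{T:Main}, \ref{T:Sum} and \ref{T:Chaos}}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The variances are positive by Proposition \ref{P:state}. Say that $a\sim b$ if $|R_{ab}|\ge r$. By Lemma \ref{L:apriori}, with probability tending to one this relation defines a partition $\Pi_n$ of $\{1,\dots,n\}$, and $|R_{ab}|$ is close to $q1_{\{a\sim b\}}$.

Fix a partition $\Pi$ having $\{1,\dots,k\}$ as a block. Let $f_1,f_2$ be smooth bounded functions with bounded derivatives. Define $\Theta$ as the $\langle\cdot\rangle_O$-average, over $n-k$ replicas, of $f_2$ evaluated at their energies $\HH$, times the indicator that they realize the remaining blocks of $\Pi$. Then $\Theta$ is admissible. Since $H$ is even,
\begin{multline*}
\nu\bigl(1_{\{\Pi_n=\Pi\}}f_1(\HH^1,\dots,\HH^k)f_2(\HH^{k+1},\dots,\HH^n)\bigr)\\
=\nu\bigl(W^{k-1}(1-W)^{n-k}\langle f_1\rangle_I\Theta\bigr)+o(1).
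\end{multline*}
By Proposition \ref{P:transfer}, the right side is its value at $f_1=1$ multiplied by $\E f_1((\sigma_Sz+\sigma_Qz_a')_{a\le k})$, up to $o(1)$. By exchangeability the same applies to each block. So in any subsequential limit, given the partition, the energies in different blocks are independent and have the stated law.

Now take $f_1=f_2=1$ and add replica $n+1$ to the block $\{1,\dots,k\}$. This multiplies the limiting probability by
\[
\frac{\mathrm B(k+1-m,\,n-k+m)}{\mathrm B(k-m,\,n-k+m)}=\frac{k-m}n .
\]
By exchangeability, a new replica joins any given block of size $k$ with this conditional probability. This is the Chinese restaurant rule, which characterizes sampling from $\mathrm{PD}(m,0)$ \cite[Section 3.2]{Pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sum}]
Part (1) is the case $n=1$ of Theorem \ref{T:Main}. The mixed moments of the variables $\langle f(\HH)\rangle$, for $f$ bounded and continuous, are expectations over finitely many replicas. They converge to those of the stated mixture, which proves the convergence in (2). By \eqref{E:subg}, it extends to functions $f$ of at most exponential growth, with convergence of all moments. This gives the limits in (3) and (4), since $\E\sum w_\alpha^2=1-m$.

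The mixture is the convolution of a Gaussian with $\sum w_\alpha\delta_{\sigma_Sz_\alpha}$. The latter is discrete and is not a point mass, so the convolution is not Gaussian. Given the weights, $\sum w_\alpha z_\alpha$ is Gaussian with the nonconstant variance $\sum w_\alpha^2$, so its law is not Gaussian. Given the weights, the variable in (4) is a nonconstant quadratic function of $(z_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Chaos}]
The second Gibbs measure has density $e^{t_N\HH}/\langle e^{t_N\HH}\rangle$ with respect to the first. With high probability $\max|H|\le CN$, and then this density is at most $e^{o(N)}$. By Lemma \ref{L:apriori}, $|R(\sigma,\sigma')|$ concentrates near $\{0,q\}$. It remains to find the limit of
\begin{equation}\label{E:chi}
\mathbb P(|R(\sigma,\sigma')|\ge r)=\E\frac{\langle1_{\{1\sim2\}}e^{t_N\HH^2}\rangle}{\langle e^{t_N\HH}\rangle}=\nu\Bigl(\frac{W\langle e^{t_N\HH}\rangle_I}{\langle e^{t_N\HH}\rangle}\Bigr).
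\end{equation}
The ratios lie in $[0,1]$. If $t$ is finite, Theorem \ref{T:Main} and \eqref{E:subg} give joint convergence of the numerator and denominator of the first ratio. The limit of \eqref{E:chi} is then $\chi(t)$.

Suppose that $|t_N|\to\infty$, and let $\Lambda(s)=\log\langle e^{s\HH}\rangle$. We proved Theorem \ref{T:Sum} for every sequence of temperatures converging to the given one. Hence $\E\Lambda''(s)\to\sigma_Q^2+m\sigma_S^2$ uniformly in $|s|\le|t_N|$. Also $\E\Lambda'(0)=0$. The bound \eqref{E:subg}, applied at the perturbed temperature, gives $\Var\Lambda'(s)\le\xi(1)$. It follows that
\begin{equation}\label{E:den}
t_N^{-2}\log\langle e^{t_N\HH}\rangle\longrightarrow\tfrac12(\sigma_Q^2+m\sigma_S^2)\quad\text{in probability.}
\end{equation}

For the numerator, fix $K$ with $\sigma_Q^2/K<m\sigma_S^2$, and let $V=\EE^2-K^{-1}\sum_{a=3}^{K+2}\EE^a$. The limiting variance of $V$ under $\mu$ is $\sigma_Q^2(1+1/K)$. Integrating \eqref{E:respE} along the tilts by $e^{sV}$, with $s$ between $0$ and $t_N$, we get
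\[
\log\mu(e^{t_NV})=\tfrac12t_N^2\bigl(\sigma_Q^2(1+1/K)+o(1)\bigr).
\]
Let $\mu_\theta$ be the tilt by $e^{t_NV}$. Lemma \ref{L:ibp} with $\Omega'=\omega_0$ gives $\mu_\theta(\omega_0(D))\le C|t_N|N^{-1/2}$. By Lemma \ref{L:mu},
\[
\nu\bigl(\langle e^{t_NV}\rangle_I\bigr)=\mu(e^{t_NV})\frac{\mu_\theta(\omega_0(D))}{\mu(\omega_0(D))}\le C|t_N|\,\mu(e^{t_NV}).
\]
Jensen's inequality gives $\langle e^{t_N\HH}\rangle_I\le e^{t_N\langle\HH\rangle_I}\langle e^{t_NV}\rangle_I$. Moreover $|\langle\HH\rangle_I|\le\langle|\HH|\rangle/W$ is tight under $\nu$. So, with $\nu$-probability tending to one,
\[
t_N^{-2}\log\langle e^{t_N\HH}\rangle_I\le\tfrac12\sigma_Q^2(1+1/K)+o(1).
\]
By \eqref{E:den} and the choice of $K$, the probability \eqref{E:chi} tends to zero.
\end{proof}

\section{Proofs of Lemmata}
We first recall the facts about the Parisi functional that we need. For a step function $\zeta\ge0$ on $[0,1]$, let
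\[
\partial_u\Phi+\tfrac12\xi''(u)\bigl(\Phi_{xx}+\zeta(u)\Phi_x^2\bigr)=0,\qquad\Phi(1,x)=\log2\cosh x,
\]
and put $\PP(\zeta)=\Phi(0,0)-\frac12\int_0^1\zeta(u)u\xi''(u)\,du$.
\begin{enumerate}
\item[(P1)] The limit of $N^{-1}\E\log Z$ is the minimum of $\PP$ over distribution functions \cite{T06}. The functional is strictly convex \cite{AC}. The limit is differentiable in the temperature, and so $\nu(\xi(R_{12}))\to\int\xi\,d\zeta$ for the minimizer $\zeta$ \cite{P08}.
\item[(P2)] At $\zeta_*=m1_{[0,q)}+1_{[q,1]}$, the derivative of $\PP$ in a direction $f$ is $\frac12\int_0^1f\,\xi''(u)(\Gamma(u)-u)\,du$. Furthermore $\Gamma(0)=0$ and $\Gamma'=\xi''\tilde E\,\Phi_{xx}(u,Y_u)^2$, while $\Gamma=\tilde E\,\Phi_x(u,Y_u)^2$ and $0\le\Phi_{xx}\le1-\Phi_x^2$ \cite{AC,C17}.
\item[(P3)] Let $u\in[0,1]$ be a possible overlap. If $\frac12\zeta1_{[0,u)}+\zeta1_{[u,1]}$ is nondecreasing and at most $1$, then
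\[
\frac1N\E\log\sum_{R_{12}=u}e^{H(\sigma^1)+H(\sigma^2)}\le2\PP(\zeta).
\]
This is the Guerra--Talagrand bound, with zero Lagrange multiplier and with cavity fields that coincide before time $u$ and are independent afterwards \cite{T06,T11,C17}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{L:apriori}]
By (P2) and \eqref{E:cond}, the derivative of $\PP$ at $\zeta_*$ toward a distribution function $\zeta$ is $\frac12\int G\,d\zeta\ge0$. So $\zeta_*$ is the minimizer.

For small $\epsilon>0$, the function $\zeta=\zeta_*+\epsilon1_{[0,u)}$ is allowed in (P3) for every $u$. It satisfies
\[
\PP(\zeta)\le\PP(\zeta_*)-\tfrac12\epsilon G(u)+C\epsilon^2,
\]
uniformly in $u$. Away from $\{0,q\}$ the function $G$ is bounded below. Gaussian concentration, a union bound over $u$, and the symmetry $\sigma\mapsto-\sigma$ now give the first estimate. A factor $1+o(1)$ in $H$ changes these free energies only by $o(N)$. By (P1) we have $\nu(\xi(R_{12}))\to(1-m)\xi(q)$, and by convexity in the temperature this too persists under such a factor. Hence $m_N\to m$.

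For the second estimate it suffices, by symmetry, to bound the probability of
\[
B=\{R(\sigma,\tau)\ge q-\epsilon,\ R(\sigma,\rho)-R(\tau,\rho)\ge\eta\},
\]
where $\sigma,\tau,\rho$ are three replicas and $4\epsilon+2/k<\eta^2$ for some integer $k$. Take $k$ replicas $\sigma^i$ and $k$ replicas $\tau^j$. By repeated use of Jensen's inequality, the event that every triple $(\sigma^i,\tau^j,\rho)$ lies in $B$ has probability at least $\nu(B)^{k^2}$. Suppose that on this event all overlaps between distinct replicas are at most $q+\epsilon$. Then the averages $\bar\sigma$ and $\bar\tau$ satisfy
\[
|\bar\sigma-\bar\tau|^2\le N(4\epsilon+2/k),\qquad(\bar\sigma-\bar\tau)\cdot\rho\ge N\eta,
\]
which is impossible. So $\nu(B)^{k^2}\le C\nu(R_{12}>q+\epsilon)\le Ce^{-cN}$.

Finally, expanding $F=\log Z$ in Hermite polynomials gives, for every $K$,
\[
\Var F\le\sum_{k=1}^K\frac{|\E\nabla^kF|^2}{k!}+\frac{N\xi(1)}K .
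\]
Consider an entry of $\E\nabla^kF$ indexed by couplings of degrees $p_1,\dots,p_k$. It is at most $C_k\prod_jN^{-(p_j-1)/2}$ in absolute value. By gauge symmetry it vanishes unless every site occurs an even number of times, which leaves at most $C_k\prod_jN^{p_j/2}$ entries. Hence $|\E\nabla^kF|^2\le C_k$, and $\Var F=o(N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:cavity}]
Write $\mu'=\mu_\theta$. Given the replicas, $H(\sigma^a)$ has mean $O(N)$ under $\mu$, by integration by parts. So \eqref{E:BL} shows that $d\mu'/d\mu$ has norm $e^{o(N)}$ in $L^2(\mu)$. Therefore \eqref{E:loc} also holds for $\mu'$. Let
\[
\Delta_j=\max\Bigl\{\varrho^j,\ \max_{a\ne b}\mu'(|\delta_{ab}|^j),\ \max_a\mu'(|R_{a\rho}|^j)\Bigr\}.
\]
By H\"older's inequality $\Delta_i\Delta_j\le\Delta_{i+j}$. By \eqref{E:loc}, $\Delta_3=o(\Delta_2)$.

\textit{The interpolation.}
Write $\ep^a=\sigma_N^a$ and $\ep^\rho=\rho_N$. A superscript $-$ on an overlap, or on $\delta_{ab}$, means that the last site is omitted from the sum. Splitting $H$ into its even and odd parts in the last spin gives
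\[
H(\sigma)=H^-(\sigma)+\sigma_Nh(\sigma).
\]
The Gaussian fields $H^-$ and $h$ are independent and depend only on the first $N-1$ spins. The covariance of $h$ is $\xi'(R^-)+O(N^{-2})$.

For $u\in[0,1]$, replace $h$ by $\sqrt u\,h+\sqrt{1-u}\,Y$ on $I$, where $Y$ is an independent $\mathcal N(0,\xi_1)$ variable. Leave the Hamiltonian on $O$ unchanged. The definition of $\mu'$ then yields measures $\mu^u$, with $\mu^1=\mu'$.

Let $f$ be a function of $k\ge n$ replicas in $I$, counting $\sigma^1$, and possibly of one replica in $O$. In the unnormalized expectation of $f$, the power of $Z_I$ is $m+\theta_0-k$. Differentiate in $u$ and integrate by parts. The diagonal terms are constant and cancel in the normalization, and we obtain
\begin{equation}\label{E:deriv}
\frac d{du}\mu^u(f)=\sum\nolimits^*_{a<b}(1+\theta_a)(1+\theta_b)\bigl(\mu^u(fX_{ab})-\mu^u(f)\mu^u(X_{ab})\bigr)+\mathrm{Rem}.
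\end{equation}
Here $\theta_a=0$ for $a>n$, the sum is taken with $m+\theta_0$ in place of $m$, and
\[
X_{ab}=\ep^a\ep^b\bigl(\xi_2\delta^-_{ab}+O((\delta_{ab}^-)^2+N^{-2})\bigr).
\]
The remainder comes from the covariance between the fields on $I$ and on $O$. Since $\Theta$ is admissible and $\xi'(x)=O(x^2)$,
\[
|\mathrm{Rem}|\le Cu^{-1/2}\bigl(\mu^u(|f|\,\Xi)+\mu^u(|f|)\mu^u(\Xi)\bigr),
\]
where $\Xi$ is $1/N$ plus a sum of boundedly many terms $R_{a\rho}^2$. In particular $|\frac d{du}\mu^u(f)|\le Cu^{-1/2}\mu^u(|f|)$. Hence $\mu^u(f)\le C\mu'(f)$ for $f\ge0$.

\textit{The endpoint $u=0$.}
Call an element of $I$, or of $O$, \emph{exposed} if flipping its last spin takes it out of that set. By \eqref{E:loc} and the last bound, a replica is exposed with $\mu^0$-probability at most $Ce^{-cN}$. Adding the flips of the exposed elements to $I$ multiplies $Z_I$ by $1+\langle1_{\rm exposed}\,e^{-2\sigma_NY}\rangle_I$. The analogous statement holds for $O$, with $h(\rho)$ in place of $Y$.

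Under $\mu^0$, the variables $Y$ and $h(\rho)$ have Gaussian tails, uniformly in $N$. Indeed $\Theta$ affects probabilities only by a bounded factor. For $\Theta=1$, the Gaussian variables are strongly log-concave given the replicas, and the conditional means of $Y$ and $h(\rho)$ are bounded by integration by parts. By the Cauchy--Schwarz inequality, enlarging $I$ changes the law of finitely many replicas by $O(e^{-cN})$ in total variation. The same holds for enlarging $O$ when $\Theta=1$.

Once $I$ is enlarged, $Z_I$ contains $\cosh Y$ as a factor. The last spins in $I$ are then independent of all other spins. Their law is that of the single site model tilted by $e^U$, which we denote by $\sE_\theta$, conditioned on $\ep^1=1$. This conditioning does not affect even functions. So if $\varphi$ is an even function of $(\ep^a)$ and $f^-$ is a bounded function of the first $N-1$ spins,
\begin{equation}\label{E:fact}
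\mu^0(\varphi f^-)=\sE_\theta\varphi\cdot\mu^0(f^-)+O(e^{-cN}).
\end{equation}
Once $O$ is enlarged and $\Theta=1$, the map $(h,\ep^\rho)\mapsto(-h,-\ep^\rho)$ is a symmetry. Hence
\begin{equation}\label{E:odd}
\mu^0(\ep^a\ep^\rho R^-_{a\rho})=O(e^{-cN})\qquad(\Theta=1).
\end{equation}

\textit{The expansion.}
Let $f^-=1$ and $j=0$, or let $f^-=\delta^-_{cd}$ and $j=1$. Put $f=(\varphi-\sE_\theta\varphi)f^-$. By \eqref{E:fact} and \eqref{E:deriv}, we have $\mu^0(f)=O(e^{-cN})$ and $\mu^u(f)=O(\Delta_{j+1})$. So the products $\mu^u(f)\mu^u(X_{ab})$ in \eqref{E:deriv} are $O(\Delta_{j+2})$, as is the integral of the remainder.

In $\mu^u(fX_{ab})$, replace $X_{ab}$ by $\xi_2\ep^a\ep^b\delta_{ab}^-$, move from $\mu^u$ to $\mu^0$, apply \eqref{E:fact}, and move back to $\mu'$. Each step costs $O(\Delta_{j+2})$. Setting $\theta=0$ in the resulting coefficients costs the same. Thus
\begin{equation}\label{E:expand}
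\mu'\bigl((\varphi-\sE_\theta\varphi)f^-\bigr)=\xi_2\sum\nolimits^*_{a<b}\sC(\varphi,\ep^a\ep^b)\,\mu'(f^-\delta_{ab})+O(\Delta_{j+2}).
\end{equation}

\textit{Second moments.}
Fix $c<d$ and let $\tilde x_{ab}=\mu'(\delta_{ab}\delta_{cd})$. By symmetry between sites, $\tilde x_{ab}=\mu'((\ep^a\ep^b-q)\delta_{cd})$. Since $\sE_\theta\ep^a\ep^b=q+O(\varrho)$, \eqref{E:expand} gives
\[
(\mathrm{Id}-\xi_2M)\tilde x=O(\varrho\Delta_1+\Delta_3).
\]
Hence $\bar\delta:=\max_{c<d}\mu'(\delta_{cd}^2)\le C(\varrho\Delta_1+\Delta_3)$.

It is enough to prove \eqref{E:second} for $\Theta=1$. In that case, symmetry between sites, \eqref{E:odd} and \eqref{E:deriv} give
\[
\mu'(R_{a\rho}^2)=\frac1N+\mu'(\ep^a\ep^\rho R_{a\rho}^-)\le\frac CN+C\sqrt{\bar\delta\,\mu'(R_{a\rho}^2)}+C\Delta_3 .
\]
Altogether $\Delta_2\le C(\varrho\Delta_1+\Delta_3)\le C\varrho\sqrt{\Delta_2}+o(\Delta_2)$. This proves \eqref{E:second}.

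\textit{First moments.}
We have $\sE_\theta\varphi=\sE\varphi+\sC(\varphi,U)+O(\varrho^2)$. Take $f^-=1$ in \eqref{E:expand}. The choice $\varphi=\ep^a\ep^b$ shows that $\mu'(\delta_{ab})=x_{ab}+O(\varrho^2)$. The choice $\varphi=\ep^A$ then gives \eqref{E:respS}. Finally, integration by parts in $g$ gives
\[
\frac{\mu'(H(\sigma^a))}N=\sum_{b\le n}(1+\theta_b)\mu'(\xi(R_{ab}))+(m+\theta_0-n)\mu'(\xi(R_{a,n+1}))+O\bigl(\mu'(R_{a\rho}^2)\bigr).
\]
Expanding $\xi$ around $q$ in the terms other than $R_{aa}=1$ yields \eqref{E:respE}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:lip}]
For any $\sigma^2,\dots,\sigma^n\in\Sigma_N$, let $\hat\E$ denote expectation under the strongly log-concave density proportional to
\[
\exp\Bigl(-\frac{|g|^2}2+\sum_{a\le n}H(\sigma^a)\Bigr)Z_I^{m-n}Z_O^{-m}.
\]
When the replicas lie in $I$, this is the conditional law of $g$ under $\mu$. Put $\Psi=\hat\E V$. By symmetry between sites, $\Psi$ depends only on the counts. Given $g$, the replicas are independent samples from $\langle\cdot\rangle_I$. So \eqref{E:BL} gives
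\[
\mu\bigl((V-\Psi)^2\bigr)\le\mu\Bigl(\Bigl|\langle v\rangle_I-\frac1{n-1}\sum_{a=2}^nv(\sigma^a)\Bigr|^2\Bigr)\le\frac{N\xi(1)}{n-1}.
\]

Fix two patterns $\eta$ and $\eta'$, and let $\mathcal I$ be the set of sites with pattern $\eta$. For $i\in\mathcal I$, let $d_i$ be the change in $\sum_av(\sigma^a)$ when the pattern at $i$ becomes $\eta'$. The inner products involving $d_i$ are first and second differences of $N\xi$, with steps of size $O(1/N)$. Hence, for all $\tau\in\Sigma_N$ and $j\ne i$,
\[
|d_i\cdot v(\tau)|\le C,\qquad|d_i|^2\le C,\qquad|d_i\cdot d_j|\le C/N .
\]
The change at site $i$ multiplies the density by $\ell_i=e^{d_i\cdot g}/\hat\E e^{d_i\cdot g}$, and \eqref{E:BL} gives $\hat\E\ell_i^2\le C$. The change in $\Psi$ is
\[
\widehat\Cov(V,\ell_i)-\frac1{n-1}\hat\E[\ell_i\,d_i\cdot g].
\]
The second term is bounded, by integration by parts and the bound on $d_i\cdot v(\tau)$. The first term is the same for all $i\in\mathcal I$. By \eqref{E:BL} and the bounds on $d_i\cdot d_j$,
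\[
\widehat\Var\sum_{i\in\mathcal I}\ell_i\le\hat\E\Bigl|\sum_{i\in\mathcal I}\ell_id_i\Bigr|^2\le CN,\qquad\widehat\Var\,V\le CN .
\]
The Cauchy--Schwarz inequality gives $|\mathcal I|\,|\widehat\Cov(V,\ell_i)|\le CN$. Since $|\mathcal I|\ge cN$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:examples}]
By (P2) we have $\Gamma'\le\xi''(1-\Gamma)$, and so $\Gamma\le\xi'$. Also $\lambda_0=1-\Gamma'(q)$. Computing $\partial_m\PP(\zeta_*)$ directly and by (P2) gives
\begin{equation}\label{E:Gq}
G(q)=q\xi_1-\xi(q)-\frac2{m^2}\Bigl(m\,\sE\log\cosh Y-\log\E\cosh^m(\sqrt{\xi_1}z)\Bigr).
\end{equation}

(1) For $m=1$, we have $\Gamma(u)=\psi(\xi'(u))$ whatever the value of $q$, where
\[
\psi(x)=1-e^{-x/2}\,\E\,\mathrm{sech}(\sqrt xz),\qquad\psi'(x)=e^{-x/2}\,\E\,\mathrm{sech}^3(\sqrt xz).
\]
The elasticity $e(x)=x\psi'(x)/\psi(x)$ decreases strictly to $0$ on $[2,\infty)$, because $xe^{-x/2}$ decreases there. For $x\le2$, the inequality $\mathrm{sech}\,y\ge e^{-y^2/2}$ gives
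\[
\frac1{e(x)}\le\sqrt{1+3x}\ \frac{e^{x/2}-(1+x)^{-1/2}}x\le\frac{\sqrt7\,(\exp(1)-1)}2+\frac{\sqrt{1+3x}}{2+x}<2.28+0.68<3 .
\]
Since $p-1\ge3$, the derivative of $\psi(x)^{p-1}/x$ vanishes exactly once, changing from positive to negative. The sign of $\Gamma(u)-u$ is that of $\beta^2p\,\psi(x)^{p-1}/x-1$ at $x=\xi'(u)$.

By (P1) and (P2), the Parisi measure is $\delta_0$ exactly when the function $G$ for $m=1$ is nonnegative. As $G/\beta^2$ decreases with $\beta$, this happens exactly for $\beta\le\beta_c$. At $\beta_c$, the function $G$ is positive just to the right of $0$, has $G'(1)>0$, and must vanish at some $q\in(0,1)$. By the previous paragraph, $\Gamma(u)-u$ then has exactly two zeros in $(0,1]$. Both are simple, and $q$ is the larger. So \eqref{E:cond} holds at $\beta_c$ with $m=1$.

Consider the equations $\sE T^2=q$ and $G(q)=0$ in the unknowns $(q,\beta)$. They are smooth by \eqref{E:Gq}. At the solution just found, the derivative of $\sE T^2-q$ in $q$ is $-\lambda_0$. The derivatives of $G(q)$ in $q$ and $\beta$ are respectively zero and negative. The implicit function theorem gives a continuous solution $(q(m),\beta(m))$ for $m$ near $1$.

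The inequalities in \eqref{E:cond} persist along this solution. Near $0$ this follows from $\Gamma\le\xi'$, near $q$ from $\Gamma'<1$, and elsewhere by continuity. For $m<1$ the Parisi measure at $\beta(m)$ has two atoms, so $\beta(m)>\beta_c$. Since $\beta(m)\to\beta_c$ as $m\uparrow1$, these values cover an interval to the right of $\beta_c$.

(2) Let $m_0=\sqrt{2\log2}/\beta<1$, and consider $m\in[m_0/2,1]$ and $q\in[1-1/p,1]$. Then $\xi_1\ge cp$. Under $\tilde P$, let $\ep$ be a sign with conditional mean $\tanh Y_1$. With respect to the Gaussian law, the process $(\ep Y_v)_{v\le q}$ has density
\[
\frac{e^{Y_q}\cosh^{m-1}(Y_q)}{\E\cosh^m(Y_q)}\le2e^{mY_q-m^2\xi_1/2}.
\]
Since $1-\Gamma(u)$ is the least mean square error in estimating $\ep$ at time $u$,
\begin{equation}\label{E:mmse}
1-\Gamma(u)\le4\tilde P(\ep Y_u\le0)\le8e^{-m^2\xi'(u)/2}\qquad(u\le q).
\end{equation}
In particular $\sE(1-T^2)\le e^{-cp}$ for large $p$. So $q\mapsto\sE T^2$ maps $[1-1/p,1]$ into itself, with derivative $\xi_2\kappa_2=O(p^2e^{-cp})$. Its fixed point $q(m)=1-O(e^{-cp})$ is continuous in $m$.

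From $\cosh y=e^{|y|}(1+e^{-2|y|})/2$ we get
\[
\E\cosh^m(\sqrt{\xi_1}z)=2^{1-m}e^{m^2\xi_1/2}(1+o(1)),\qquad\sE\log\cosh Y=m\xi_1-\log2+o(1).
\]
At $q=q(m)$, formula \eqref{E:Gq} therefore gives $G(q)=2m^{-2}\log2-\beta^2+o(1)$, uniformly in $m$. For large $p$ this vanishes at some $m<1$ close to $m_0$. Fix this $m$.

Define $u_1<q$ by $\xi'(u_1)=\sqrt p$. By \eqref{E:mmse} and the monotonicity of $\Gamma$, we have $\Gamma'\le Cp^2e^{-c\sqrt p}<1$ on $[u_1,1]$. Hence $\lambda_0>0$, and $G>0$ on $[u_1,1]\setminus\{q\}$.

On $[0,u_1]$ use the variable $x=\xi'(u)$, in which $dG=(u-\Gamma)\,dx$. For $x\le1/4$ and large $p$, we have $u\ge2x$ and $\Gamma\le x$, so $G\ge x^2/2$. For $1/4\le x\le\sqrt p$, we have $u-\Gamma\ge u-1\ge-Cp^{-1}\log p$. There $G\ge\frac1{32}-Cp^{-1/2}\log p>0$, which completes the verification of \eqref{E:cond}.
\end{proof}

\end{document}
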